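\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}\par\noindent}
\newcommand{\topic}[1]{\medskip\noindent\textit{#1}\par\noindent}

\begin{document}
\title[Limit laws of additive functions]{The limit laws of additive functions under arbitrary normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be a real additive function and let $J_x$ be uniform on the integers up to $x$. We study the limit in law of $(\psi(J_x)-\alpha(x))/\beta(x)$, assuming only that $\beta(x)\to\infty$. Our main result is that (i) every non-degenerate limit law is equivalent to Lebesgue measure on an interval; in particular, it has no singular part. We also (ii) give necessary and sufficient conditions for convergence, (iii) show that $\beta$ need not be regularly varying in $\log x$, even when the limit is Gaussian, and (iv) prove that a Gaussian limit forces either the Lindeberg condition or $\beta(x)\ge(\log x)^{1/2-o(1)}$.
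\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
A function $\psi:\N\to\R$ is additive if $\psi(mn)=\psi(m)+\psi(n)$ for coprime $m,n$. It is strongly additive if also $\psi(p^k)=\psi(p)$ for all primes $p$ and all $k\ge1$. Let $J_x$ be uniformly distributed on the integers in $[1,x]$. The general limit problem of probabilistic number theory concerns the relation
\begin{equation}\label{main}
Y_x:=\frac{\psi(J_x)-\alpha(x)}{\beta(x)}\xrightarrow{\ \mathrm{law}\ }Y\qquad(x\to\infty),
\end{equation}
where $\alpha$ and $\beta>0$ are measurable functions on $(1,\infty)$ and $Y$ is not constant. One wants to know what $Y$ can look like, when \eqref{main} holds, and how $\beta$ can grow.

For sums of independent random variables these questions have classical answers. For additive functions the obstacle is that the large prime factors of $J_x$ are strongly dependent, and they may carry all of the fluctuation. The complete answers that we know of deal with this by prescribing the growth of $\beta$. The purpose of this paper is to work without any such hypothesis.

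\subsection{The case of a prescribed normalization}
We recall the earlier work closest to ours. Fuller accounts are in \cite{El,Hi}, and the parallel problem for permutations is discussed in \cite{BM}.

\topic{Constant normalization}
When $\beta=1$, the problem was solved by Erd\H os and Wintner \cite{EW} for $\alpha=0$, and by Elliott and Ryavec \cite{ER} and by Levin and Timofeev for general $\alpha$. The limit can be discrete or absolutely continuous. It can also be continuous and singular, as Erd\H os showed \cite{Er}.

\topic{The Erd\H os--Kac theorem}
If $\psi$ is strongly additive, $\psi(p)$ is bounded and $\sum\psi(p)^2/p$ diverges, then \eqref{main} holds with a Gaussian limit \cite{EK}. Chen, Jaramillo and Yang \cite{CJY} obtained sharp rates in this setting by Stein's method. Kubilius \cite{Ku} and Shapiro \cite{Sh} replaced boundedness by a Lindeberg condition, which Shapiro conjectured to be necessary.

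\topic{Slowly growing normalizations}
If $\beta(x)\to\infty$ and $\beta(x^u)/\beta(x)\to1$ for every $u>0$, then the large primes contribute only a multiple of the logarithm. The problem then reduces to one about independent variables; see Elliott \cite{El74}, Levin and Timofeev \cite{LT}, and \cite[Chapter 16]{El}. The limit is self-decomposable, and for that reason absolutely continuous.

\topic{Logarithmic normalizations}
Levin and Timofeev also treated normalizations that grow like a power of $\log x$; see \cite[Chapter 18]{El}. Here the limit need not be infinitely divisible. Timofeev \cite{Ti} showed that stable laws arise in this regime too, so that the Lindeberg condition is not necessary for a Gaussian limit.

\subsection{Arbitrary normalizations}
Chapter 17 of Elliott's book \cite{El} is devoted to what can be said about $Y$ and $\beta$ in general, and in particular to the continuity properties of the limit. We know of no earlier proof of absolute continuity, and no earlier criterion for \eqref{main}, that is free of assumptions on the growth of $\beta$.

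\topic{The profile approach}
We look at all the scales $x^u$ at once. Along subsequences, the normalizations at these scales converge to a pair of continuous functions $A(u),B(u)$. Splitting off one size-biased prime factor, in the spirit of \cite{Ar,CJY}, gives an equation for the laws of $A(u)+B(u)Y$. In terms of characteristic functions it is the integral equation of Wirsing \cite{Wi}, which is central in \cite{GS}.

Our arguments exploit the fact that all these laws have the same type. This yields a Sobolev estimate for $A$ and $B$, although the equation itself controls only half of their frequencies. Once $A$ and $B$ are absolutely continuous, averaging over $u$ smooths the law of $Y$.

\medskip
\emph{We assume throughout that $\beta(x)\to\infty$ and that $Y$ is not constant.} We write $F$ for the law of $Y$, $\varphi$ for its characteristic function, and $N$ for a standard Gaussian variable. Given a real function $\ell(x)$, let $g_x$ be the strongly additive function with
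\[
g_x(p):=\frac{\psi(p)-\ell(x)\log p}{\beta(x)},
\]
and put, for $u>0$,
\[
c_x:=\frac{\alpha(x)-\ell(x)\log x}{\beta(x)},\quad
A_x(u):=\frac{\alpha(x^u)-u\,\ell(x)\log x}{\beta(x)}-c_x,\quad
B_x(u):=\frac{\beta(x^u)}{\beta(x)}.
\]
Thus $A_x(1)=0$ and $B_x(1)=1$. The following conditions involve $\psi$ only through its values at the primes.
\begin{enumerate}
\item[\textbf{(H1)}] $\ell(x)=o(\beta(x))$ and $\sum_{p\le x}\min(1,g_x(p)^2)/p=O(1)$.
\item[\textbf{(H2)}] If $x\to\infty$ and $u,u'\to u_0\in(0,\infty)$, then $A_x(u)-A_x(u')\to0$ and $B_x(u)/B_x(u')\to1$.
\item[\textbf{(H3)}] For all $t\in\R$ and $w>0$, as $x\to\infty$,
\[
E_x(w,t):=\exp\Big(\sum_p\frac{e^{itg_x(p)}-1}{p^{1+w/\log x}}-itc_x\Big)
=w\int_0^\infty e^{-wu+itA_x(u)}\varphi(tB_x(u))\,du+o(1).
\]
\end{enumerate}

\section{Main results}
\begin{theorem}\label{T1}
If \eqref{main} holds, then the law of $Y$ is equivalent to Lebesgue measure on an interval. That is, $Y$ has a density, its support is an interval, and the density is positive almost everywhere on that interval.
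\end{theorem}

\begin{remark}
The theorem fails for $\beta=1$, by \cite{Er}. It also fails for limits along a subsequence: take $\psi(p)=k!$ on the $k$-th of a sparse sequence of blocks of primes with $\sum1/p\to1$, and $\psi(p)=0$ elsewhere, to get a Poisson limit. The interval may be bounded, and the density need not be bounded or unimodal. For instance, $\psi(p)=\pm\log p$ according as $p\equiv\pm1\pmod4$ leads to the arcsine law.
\end{remark}

\begin{theorem}\label{T2}
The convergence \eqref{main} holds if and only if there is a function $\ell$ satisfying \textbf{(H1)}, \textbf{(H2)} and \textbf{(H3)}.
\end{theorem}

This criterion is modelled on those of \cite{El74,LT}; the point is that $B_x$ is not required to converge. One might hope that it converges automatically, so that the cases treated earlier would be the only ones. This is false even for the Gaussian law.

\begin{theorem}\label{T3}
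There is an absolute constant $\ep_0>0$ with the following property. Let $V:(0,\infty)\to(0,\infty)$ be continuously differentiable, with $|uV'(u)/V(u)-2|\le\ep_0$ for all $u$. Then there is a strongly additive function $\psi$ such that $\psi(J_x)/\sqrt{V(\log x)}$ converges in law to $N$.
\end{theorem}

\begin{remark}
One may take $\beta(x)=(\log x)\exp(\frac12\ep_0\sin\log\log x)$, for which $\beta(x^2)/\beta(x)$ has no limit. One may also arrange that $\log\beta(x)/\log\log x$ has no limit.
\end{remark}

This freedom disappears when $\beta$ is smaller. We say that the \emph{Lindeberg--Feller conditions} hold if there is a constant $c$ such that, with $g(p):=\psi(p)-c\log p$ and for every $\ep>0$,
\begin{equation}\label{LF}
\begin{gathered}
\sum_{\substack{p\le x\\|g(p)|>\ep\beta(x)}}\frac1p\to0,\qquad
\sum_{\substack{p\le x\\|g(p)|\le\beta(x)}}\frac{g(p)^2}p\sim\beta(x)^2,\\
\alpha(x)=c\log x+\sum_{\substack{p\le x\\|g(p)|\le\beta(x)}}\frac{g(p)}p+o(\beta(x)).
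\end{gathered}
\end{equation}

\begin{theorem}\label{T4}
If \eqref{main} holds with $Y=N$, then exactly one of the following is true.
\begin{itemize}
\item[(i)] The Lindeberg--Feller conditions hold.
\item[(ii)] For all $u,w>0$ we have $\beta(x^u)^2+\beta(x^w)^2\le(1+o(1))\beta(x^{u+w})^2$. In particular, $\beta(x)\ge(\log x)^{1/2-o(1)}$.
\end{itemize}
Hence, if $\liminf\log\beta(x)/\log\log x<1/2$, then \eqref{LF} is necessary and sufficient for $Y_x$ to converge in law to $N$.
\end{theorem}

\begin{remark}
The exponent $1/2$ is optimal. Lemma \ref{realize}, with $V(u)=u$ and $\nu_v$ centered Gaussian of variance $v$, gives a Gaussian limit with $\beta(x)=\sqrt{\log x}$. Examples of this kind go back to Timofeev \cite{Ti}. We do not determine all the normalizations that admit a Gaussian limit. For instance, we leave open whether every exponent between $1/2$ and $1$ occurs.
\end{remark}

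Section \ref{S3} constructs the profiles, and Section \ref{S4} proves Theorem \ref{T2}. Theorem \ref{T1} is proved in Sections \ref{S5} and \ref{S6}, and Theorems \ref{T3} and \ref{T4} in Sections \ref{S7} and \ref{S8}. The appendix contains three estimates needed for Theorem \ref{T3}.

\section{Auxiliary results}\label{S3}
\subsection{Results from number theory and probability}
Let $b_p$ be independent Bernoulli variables with $\Pb[b_p=1]=1/p$. Besides the estimates of Chebyshev and Mertens, we use the following facts.

\topic{The Kubilius model and the Tur\'an--Kubilius inequality}
For $2\le z\le x$, the total variation distance between $(\mathbf 1(p\mid J_x))_{p\le z}$ and $(b_p)_{p\le z}$ is $O(\log z/\log x)$. For strongly additive $g$ we have $\E|g(J_x)-\sum_{p\le x}g(p)/p|^2\ll\sum_{p\le x}g(p)^2/p$. See \cite[Chapters 3 and 4]{El}.

\topic{Ruzsa's concentration inequality}
By \cite{Ru}, uniformly over real additive functions $f$ and $x\ge2$,
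\begin{equation}\label{ruzsa}
\sup_a\Pb[a\le f(J_x)<a+1]\ll\Big(\min_{\lambda\in\R}\Big\{\lambda^2+\sum_{p\le x}\frac{\min(1,(f(p)-\lambda\log p)^2)}p\Big\}\Big)^{-1/2}.
\end{equation}

\topic{Self-decomposable laws}
If the normalized partial sums of a sequence of independent variables converge in law, and the normalized summands are uniformly negligible in probability, then the limit is self-decomposable. A non-degenerate self-decomposable law on $\R$ is absolutely continuous and unimodal. See \cite[Theorems 15.3, 27.13 and 53.1]{Sa}.

\subsection{Mean values}
Write
\[
m_x(u,t):=e^{-itc_x}\,\E\,e^{itg_x(J_{x^u})},\qquad h(n):=e^{itg_x(n)}.
\]

\begin{lemma}\label{euler}
Assume \textbf{(H1)}. Uniformly for $u>0$ and bounded $t$,
\begin{equation}\label{mY}
m_x(u,t)=e^{itA_x(u)}\,\E\,e^{itB_x(u)Y_{x^u}}+o(1).
\end{equation}
Moreover, for fixed $t$ and $w>0$,
\begin{equation}\label{EP}
w\int_0^\infty e^{-wu}m_x(u,t)\,du=E_x(w,t)+o(1).
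\end{equation}
\end{lemma}
\begin{proof}
The squarefull part of $J_y$ and the ratio $y/J_y$ are tight as $y$ varies. Hence so are $\psi(J_y)-\sum_{p\mid J_y}\psi(p)$ and $\log y-\sum_{p\mid J_y}\log p$. Since $1/\beta(x)$ and $\ell(x)/\beta(x)$ tend to $0$, the difference $g_x(J_y)-(\psi(J_y)-\ell(x)\log y)/\beta(x)$ tends to $0$ in probability, uniformly in $y$. This is \eqref{mY}.

Let $s=1+w/\log x$. By partial summation, the left side of \eqref{EP} equals, up to $o(1)$,
\[
\frac{e^{-itc_x}}{\zeta(s)}\sum_n\frac{h(n)}{n^s}=e^{-itc_x}\prod_p\Big(1+\frac{h(p)-1}{p^s}\Big).
\]
Replacing each factor by $\exp((h(p)-1)p^{-s})$ costs $O(\sum_p|h(p)-1|^2p^{-2})$, since all factors have modulus at most $1$. This is $o(1)$, because $g_x(p)\to0$ for each $p$.
\end{proof}

The next lemma is a simple instance of the slow variation of mean values; compare \cite{El89}.

\begin{lemma}\label{equi}
Assume \textbf{(H1)}. If $x\to\infty$ and $u,u'\to u_0\in(0,\infty)$, then $m_x(u,t)-m_x(u',t)\to0$ uniformly for bounded $t$.
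\end{lemma}
\begin{proof}
Fix a small $\delta>0$ and let $z=x^\delta$. Put $h_1(n)=\prod_{p\mid n,\,p\le z}h(p)$. Put $k(d)=\prod_{p\mid d}(h(p)-1)$ if $d$ is squarefree with no prime factor $\le z$, and $k(d)=0$ otherwise. Then
\begin{equation}\label{conv}
\sum_{n\le y}h(n)=\sum_{d\le y}k(d)\sum_{n\le y/d}h_1(n).
\end{equation}
By \textbf{(H1)}, Mertens' estimates and the Cauchy--Schwarz inequality,
\[
K:=\sum_{d\le x^{2u_0}}\frac{|k(d)|}d\le\exp\Big(\sum_{z<p\le x^{2u_0}}\frac{|h(p)-1|}p\Big)\le\exp\big(C\sqrt{\log(1/\delta)}\big).
\]
For $u_0/2\le r\le 3u_0/2$ and large $x$, writing $\log d=\sum_{p\mid d}\log p$ gives
\[
\sum_{x^r<d\le x^{r+\sqrt\delta}}\frac{|k(d)|}d\le\frac2{r\log x}\sum_{n\le x^{2u_0}}\frac{|k(n)|}n\sum_{x^r/n<p\le x^{r+\sqrt\delta}/n}\frac{\log p}p\ll K\sqrt\delta .
\]
By the Kubilius model, the inner sum in \eqref{conv} is $(y/d)(\Theta+O(\sqrt\delta))$ when $y/d\ge x^{\sqrt\delta}$, where $\Theta=\prod_{p\le z}(1+(h(p)-1)/p)$ satisfies $|\Theta|\le1$. So for $u$ near $u_0$,
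\[
\E\,h(J_{x^u})=\Theta\sum_{d\le x^u}\frac{k(d)}d+O(K\sqrt\delta).
\]
The right side changes by $O(K\sqrt\delta)$ when $u$ changes by at most $\sqrt\delta$. Finally, $K\sqrt\delta\to0$ as $\delta\to0$.
\end{proof}

\subsection{A priori bounds on the normalization}
\begin{lemma}\label{apriori}
Suppose that \eqref{main} holds. Then some $\ell$ satisfies \textbf{(H1)}. For every such $\ell$, condition \textbf{(H2)} holds and, locally uniformly in $(u,t)\in(0,\infty)\times\R$,
\begin{equation}\label{mphi}
m_x(u,t)=e^{itA_x(u)}\varphi(tB_x(u))+o(1).
\end{equation}
There is also a constant $C$ such that, for all sufficiently large $x$ and $x^u$,
\begin{equation}\label{growth}
|\log B_x(u)|\le C(1+|\log u|).
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{ruzsa} to $f=\psi/\beta(x)$. The left side is bounded below for large $x$. This gives $\ell(x)=\lambda_x\beta(x)$, with $\lambda_x$ bounded, for which the sum in \textbf{(H1)} is bounded. If $\lambda_x\to\lambda\ne0$ along a sequence, then $g_x(p)\to-\lambda\log p$ for each $p$, and the sum is unbounded. Hence $\lambda_x\to0$.

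Choose $t_1>0$ with $|\varphi(t_1)|=1-4\ep<1$, and $t_0>0$ with $|\varphi(t)|>1-\ep$ for $|t|\le t_0$. By Lemma \ref{equi} and \eqref{mY}, there is $\eta>0$ such that
\[
|\E\,e^{itB_x(u)Y_{x^u}}|\ge1-3\ep\qquad(|t|\le t_0,\ |u-1|\le\eta,\ x\text{ large}).
\]
Since $\E\,e^{it_1Y_{x^u}}\to\varphi(t_1)$, this forces $B_x(u)\le t_1/t_0$. Exchanging $x$ and $x^u$ gives a lower bound, and iterating gives \eqref{growth}. Now \eqref{mphi} follows from \eqref{mY}.

To prove \textbf{(H2)}, pass to a subsequence along which $B_x(u)\to b>0$ and $B_x(u')\to b'>0$. By Lemma \ref{equi} and \eqref{mphi}, $A_x(u)-A_x(u')+bY$ converges in law to $b'Y$. As $Y$ is not constant, $b=b'$ and $A_x(u)-A_x(u')\to0$.
\end{proof}

\subsection{Profiles}
Assume \eqref{main}, and fix $\ell$ satisfying \textbf{(H1)}. Let $v_p:=\log p/\log x$, and define a measure on $(0,\infty)\times\R$ by
\[
\rho_x:=\sum_p\frac{v_p}p\,\delta_{(v_p,\,g_x(p))}.
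\]
By Mertens' estimate, its first marginal tends to Lebesgue measure.

\begin{prop}\label{profile}
Every sequence $x\to\infty$ has a subsequence along which $A_x\to A$ and $B_x\to B$ locally uniformly, and $\rho_x\to dv\,\nu_v(dy)$ weakly on $(0,U]\times\R$ for every $U$. Here $A$ and $B>0$ are continuous, and the $\nu_v$ are probability measures. If $F_u$ denotes the law of $A(u)+B(u)Y$, then
\begin{equation}\label{P}
F_u=\frac1u\int_0^u\nu_v*F_{u-v}\,dv\qquad\text{for all }u>0.
\end{equation}
Moreover,
\begin{equation}\label{levy}
\int_0^1\int_\R\min(1,y^2)\,\nu_v(dy)\,\frac{dv}v<\infty.
\end{equation}
\end{prop}
We call any such limit $(A,B,\nu)$ a \emph{profile}. We write $\sigma(u,t)$ and $\chi(v,t)$ for the characteristic functions of $F_u$ and $\nu_v$.
\begin{proof}
The assertion about $A_x$ and $B_x$ follows from \textbf{(H2)} by the Arzel\`a--Ascoli argument. Expanding $\log n$ over the prime divisors of $n$ gives
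\[
\log y\sum_{n\le y}h(n)=\sum_{p\le y}h(p)\log p\sum_{n\le y/p}h(n)+O(y).
\]
With $y=x^u$, this reads
\begin{equation}\label{wirsing}
u\,m_x(u,t)=\int_{v\le u}e^{ity}\,m_x(u-v,t)\,\rho_x(dv,dy)+O(1/\log x).
\end{equation}
Fix $u$ and $\ep>0$. By \eqref{mphi} there is $t_0>0$ such that $|m_x(w,t)-1|\le\ep$ for $\ep\le w\le u$, $|t|\le t_0$ and large $x$. Then \eqref{wirsing} gives $\int_{v\le u}(1-\cos ty)\,d\rho_x\ll_u\ep$ for these $t$. Averaging over $t$, we get $\rho_x(v\le u,\ |y|>2/t_0)\ll_u\ep$. So the measures are tight, and a subsequence converges as stated. Passing to the limit in \eqref{wirsing} gives \eqref{P}, and \eqref{levy} follows from \textbf{(H1)}.
\end{proof}

\begin{lemma}\label{rigid}
Suppose that, in a profile, $\nu_v=\delta_{a(v+w)-a(w)}$ for almost all $(v,w)$, where $a$ is continuous. Then $a$ is affine, say with slope $\kappa$, and $\nu_v=\delta_{\kappa v}$ for almost all $v$, and $B\equiv1$.
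\end{lemma}
\begin{proof}
By continuity, $a(v+w)-a(w)$ does not depend on $w$, so $a$ is affine. By \eqref{P}, the function $u\mapsto e^{-it\kappa u}\sigma(u,t)$ equals its own average over $(0,u)$, so it is constant. Hence $B$ is constant.
\end{proof}

\subsection{Slowly growing normalizations}
The following is essentially known \cite{El74,LT}. We include a proof in the form we need.

\begin{prop}\label{slow}
Suppose that \eqref{main} holds and that $B\equiv1$ in every profile. Then there is a constant $c$ such that
\begin{equation}\label{indep}
\frac1{\beta(x)}\Big(\sum_{p\le x}(\psi(p)-c\log p)\,b_p+c\log x-\alpha(x)\Big)\xrightarrow{\ \mathrm{law}\ }Y.
\end{equation}
In particular, $Y$ is self-decomposable.
\end{prop}
\begin{proof}
In any profile, dividing the Fourier transform of \eqref{P} by $\sigma(u,t)$ gives, for all small $t$,
\[
1=\frac1u\int_0^u\int_\R e^{it(y+A(u-v)-A(u))}\,\nu_v(dy)\,dv.
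\]
So Lemma \ref{rigid} applies with $a=A$, and $A$ is affine. Consequently, with $k(x):=\alpha(x^2)-\alpha(x)$, we have locally uniformly in $u$
\[
\alpha(x^u)-\alpha(x)=(u-1)k(x)+o(\beta(x)).
\]
Thus $c(x):=k(x)/\log x$ satisfies $c(x^u)=c(x)+o(\beta(x)/\log x)$ for $1\le u\le2$. Since $\beta(x^{2^j})\le(3/2)^j\beta(x)$ for large $x$, summing over $j$ shows that $c(x)=c+o(\beta(x)/\log x)$ for a constant $c$. As $A_x(2)$ is bounded, $\ell(x)=c+O(\beta(x)/\log x)$. So the constant function $\ell\equiv c$ also satisfies \textbf{(H1)}, and we switch to this choice.

Now $A_x\to0$ and $B_x\to1$, so $E_x(1,t)\to\varphi(t)$ by \eqref{EP} and \eqref{mphi}. In every profile $\nu_v=\delta_0$, and therefore
\[
\sum_p|h(p)-1|\,\Big|\frac1{p^{1+1/\log x}}-\frac{\mathbf 1(p\le x)}p\Big|\ll\int|e^{ity}-1|\,e^{-v}\,\rho_x(dv,dy)\to0 .
\]
As in Lemma \ref{euler}, we obtain $e^{-itc_x}\prod_{p\le x}(1+(h(p)-1)/p)\to\varphi(t)$, which is \eqref{indep}. The summands are uniformly negligible, since $\beta(x)\to\infty$ and $1/p\to0$.
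\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}
If \eqref{main} holds, then Lemma \ref{apriori} gives \textbf{(H1)} and \textbf{(H2)}. Condition \textbf{(H3)} follows from \eqref{EP} and \eqref{mphi}.

Conversely, assume the three conditions and fix $t$. By \textbf{(H2)} and Lemma \ref{equi}, every sequence $x\to\infty$ has a subsequence along which $A_x$, $B_x$ and $m_x(\cdot,t)$ converge locally uniformly to continuous functions $A$, $B$ and $m$. By \eqref{EP} and \textbf{(H3)}, the bounded continuous functions $m(u)$ and $e^{itA(u)}\varphi(tB(u))$ have the same Laplace transform, so they are equal. At $u=1$ this says that $m(1)=\varphi(t)$. By \eqref{mY}, $\E\,e^{itY_x}\to\varphi(t)$. \qed

\section{Proof of Theorem \ref{T1}: regularity of the profiles}\label{S5}
\begin{prop}\label{sobolev}
Suppose that $Y$ does not have a Cauchy law, with any location and scale. Then in every profile, $A$ and $B$ are locally absolutely continuous on $(0,\infty)$, with derivatives in $L^2_{\mathrm{loc}}$.
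\end{prop}

\step{I}
We first bound the Fourier transform of $\sigma$ in the variable $u$. Let $L_t(\lambda)$ and $X_t(\lambda)$ be the Laplace transforms of $\sigma(\cdot,t)$ and $\chi(\cdot,t)$, for $\re\lambda>0$. By \eqref{P} we have $-L_t'=X_tL_t$. Solving this equation gives
\begin{equation}\label{ODE}
\lambda L_t(\lambda)=L_t(1)\exp\Big(\int_0^\infty(\chi(v,t)-1)(e^{-\lambda v}-e^{-v})\frac{dv}v\Big).
\end{equation}
Define
\[
D(\xi):=\int_0^\infty\Big(\int_{|y|\le1}y\,\nu_v(dy)\Big)\sin(\xi v)\,e^{-v}\,\frac{dv}v.
\]
This function may be unbounded. However, it is odd, and
\begin{equation}\label{Dlog}
|D(\xi)-D(\xi')|\le\int_0^\infty\min(2,|\xi-\xi'|v)\,e^{-v}\frac{dv}v\ll\log(2+|\xi-\xi'|).
\end{equation}
For $0\le t\le T$, both $1-\cos ty$ and $|\sin ty-ty\mathbf 1(|y|\le1)|$ are $O_T(\min(1,y^2))$. By \eqref{levy}, the real part of the exponent in \eqref{ODE} at $\lambda=1+i\xi$ is therefore $tD(\xi)+O_T(1)$.

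Let $S_t(u):=ue^{-u}\sigma(u,t)\mathbf 1(u>0)$. Its Fourier transform is $\widehat S_t(\xi)=-L_t'(1+i\xi)$. Since $|L_t(1)|\le1$, we get
\begin{equation}\label{Shat}
|\widehat S_t(\xi)|\ll_T\frac{|X_t(1+i\xi)|}{|1+i\xi|}\,e^{tD(\xi)}\qquad(0\le t\le T).
\end{equation}
Also $\int|X_t(1+i\xi)|^2d\xi\le\pi$, by Plancherel's theorem.

\step{II}
Let $\mathcal E:=\{\xi:D(\xi)\le0\}$. For a complex-valued $k\in C_c^\infty(0,\infty)$, put
\[
G_k(a,b):=\int_0^\infty k(t)e^{ita}\varphi(tb)\,dt\qquad(a\in\R,\ b>0).
\]
The substitution $t\mapsto t/b$ shows that $G_k$ is smooth. We claim that for $\theta\in C_c^\infty(0,\infty)$, the function $f(u)=\theta(u)G_k(A(u),B(u))$ satisfies
\begin{equation}\label{half}
\int_{\mathcal E}\xi^2|\widehat f(\xi)|^2\,d\xi<\infty.
\end{equation}
Indeed, $f=\theta_1\int k(t)S_t\,dt$, where $\theta_1(u)=\theta(u)e^u/u$. For $\xi\in\mathcal E$, $\xi'\in\R$ and $t$ in the support of $k$, the bounds \eqref{Dlog} and \eqref{Shat} give
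\[
|\xi\,\widehat S_t(\xi')|\ll(2+|\xi-\xi'|)^C\,|X_t(1+i\xi')|.
\]
It is here that we need $t\ge0$. As $\widehat\theta_1$ decays faster than any power, \eqref{half} follows from the inequalities of Young and Minkowski.

\step{III}
It remains to recover the other frequencies. Since $\mathcal E\cup(-\mathcal E)=\R$, every \emph{real} function $r\in L^2$ satisfies
\begin{equation}\label{real}
\|r\|_2^2\le\frac1\pi\int_{\mathcal E}|\widehat r(\xi)|^2\,d\xi.
\end{equation}
We shall choose $k$ so that $G_k$ is real to first order, up to an additive constant.

Fix $u_0>0$ and let $(a_0,b_0)=(A(u_0),B(u_0))$. The linear map
\[
k\mapsto(\partial_aG_k,\partial_bG_k)(a_0,b_0)\in\C^2
\]
is onto. Otherwise $\varphi$ and its distributional derivative would be linearly dependent on $(0,\infty)$. That would give $\varphi(t)=e^{ct}$ for $t>0$, and $Y$ would be Cauchy or constant. So we can choose $k_1$ and $k_2$ with images $(1,0)$ and $(0,1)$.

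Write $\gamma=(\gamma_1,\gamma_2)=(A-a_0,B-b_0)$. Then
\[
G_{k_j}(A,B)-G_{k_j}(a_0,b_0)=\gamma_j+e_j(\gamma)\qquad(j=1,2),
\]
where $e_j(0)=0$ and $e_j$ has Lipschitz constant at most $1/4$ on a ball around $0$. Take an open interval around $u_0$ that $\gamma$ maps into this ball. Let $\theta$ be a real smooth function, compactly supported in this interval and equal to $1$ near $u_0$.

Write $\Delta_\delta r=r(\cdot+\delta)-r$. For small $\delta>0$ we have, pointwise,
\[
|\Delta_\delta(\theta e_j(\gamma))|\le\tfrac14|\Delta_\delta(\theta\gamma)|+O(\delta).
\]
Apply \eqref{real} to the real function $r=\Delta_\delta(\theta\gamma_j)$. By \eqref{half}, the contribution of $\theta\cdot(G_{k_j}(A,B)-G_{k_j}(a_0,b_0))$ is $O(\delta)$. Hence
\[
\|\Delta_\delta(\theta\gamma_j)\|_2\le O(\delta)+\frac{\sqrt2}4\|\Delta_\delta(\theta\gamma)\|_2\qquad(j=1,2).
\]
It follows that $\|\Delta_\delta(\theta\gamma)\|_2\le O(\delta)+\frac12\|\Delta_\delta(\theta\gamma)\|_2$, so this norm is $O(\delta)$. Therefore $\theta\gamma$ has a weak derivative in $L^2$. This proves Proposition \ref{sobolev}. \qed

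\section{Proof of Theorem \ref{T1}: the limit law}\label{S6}
If $Y$ is Cauchy, there is nothing to prove. If $B\equiv1$ in every profile, then $Y$ is self-decomposable by Proposition \ref{slow}. It then has a unimodal density, and the theorem follows. So we may fix a profile in which $B$ is not constant and, by Proposition \ref{sobolev}, $A$ and $B$ are locally absolutely continuous.

Consider the affine maps
\[
T_w(z)=T_{v,y,w}(z):=\frac{y+A(w)+B(w)z-A(v+w)}{B(v+w)}\qquad(v,w>0,\ y\in\R).
\]
Equation \eqref{P} says that, for every Borel set $K$ and every $u>0$,
\begin{equation}\label{FK}
F(K)=\frac1u\int_0^u\int_\R F(T_{v,y,u-v}^{-1}K)\,\nu_v(dy)\,dv.
\end{equation}
Below, ``almost all $(v,y)$'' refers to the measure $dv\,\nu_v(dy)$. We note that
\begin{equation}\label{slope}
\text{for all small $v>0$, the slope $B(w)/B(v+w)$ of $T_w$ is not constant in $w$.}
\end{equation}
Indeed, a constant slope must equal $1$ by \eqref{growth}, and then $v$ is a period of $B$. A non-constant continuous function cannot have arbitrarily small periods.

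\step{I}
We prove that $F$ is absolutely continuous. Suppose that its singular part $F_s$, atoms included, has mass $q>0$. Let $K$ be a Lebesgue null set carrying $F_s$, so that $F(K)=q$. Each set $T_w^{-1}K$ is null, so
\[
F(T_w^{-1}K)=F_s(T_w^{-1}K)\le q.
\]
By \eqref{FK}, equality holds almost everywhere. Fubini's theorem shows that, for almost all $(v,y)$ and $F_s$-almost all $z$,
\begin{equation}\label{inK}
T_w(z)\in K\qquad\text{for almost all }w>0.
\end{equation}
The function $w\mapsto T_w(z)$ is locally absolutely continuous. By the area formula, its derivative vanishes almost everywhere on the preimage of a null set. So \eqref{inK} implies that this function is constant.

If $F_s$ is not concentrated at one point, then this holds for two distinct values of $z$, contradicting \eqref{slope}. If $F_s$ is concentrated at $z_0$, take $K=\{z_0\}$. Then \eqref{inK} says that $y=a(v+w)-a(w)$, where $a=A+z_0B$. Lemma \ref{rigid} gives $B\equiv1$, again a contradiction.

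\step{II}
Let $\Sigma$ be the support of $F$, and let $P\subset\Sigma$ be the set where a fixed version of the density is positive. Apply \eqref{FK} to the complement of $P$. For almost all $(v,y)$, we find that
\begin{equation}\label{inP}
\text{for $F$-almost all $z$,}\quad T_w(z)\in P\quad\text{for almost all }w>0.
\end{equation}
Call such pairs $(v,y)$ admissible. By \eqref{levy} there are admissible pairs tending to $(0,0)$, and along them $T_1$ tends to the identity.

For an admissible pair, let $I(z)$ be the interval $\{T_w(z):w>0\}$. Absolutely continuous functions map null sets to null sets, so $I(z)\setminus P$ is null for $F$-almost all $z$. Such points $z$ are dense in $\Sigma$. By \eqref{inP} and the continuity of $T_w(z)$, we conclude that
\begin{equation}\label{Iz}
I(z)\subset\Sigma\quad\text{and}\quad I(z)\setminus P\text{ is null,}\qquad\text{for every }z\in\Sigma.
\end{equation}

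\step{III}
We prove that $\Sigma$ is an interval. Otherwise there are $a<b$ in $\Sigma$ with $(a,b)\cap\Sigma=\emptyset$. For an admissible pair close to $(0,0)$, we have $T_1(a)<b$ and $T_1(b)>a$. By \eqref{Iz}, $I(a)\subset(-\infty,a]$ and $I(b)\subset[b,\infty)$. So every $T_w$ has slope at least $1$, that is, $B(v+w)\le B(w)$ for all $w$. This holds for arbitrarily small $v$, so $B$ is non-increasing.

Let $Y'$ be an independent copy of $Y$, and put
\[
\Phi(r):=\E\,e^{-r^2(Y-Y')^2/2}=\E|\varphi(rN)|^2 .
\]
This function is strictly decreasing for $r>0$. By \eqref{P} and the Cauchy--Schwarz inequality,
\[
\Phi(B(u))\le\frac1u\int_0^u\Phi(B(w))\,dw.
\]
Since $B(w)\ge B(u)$ in this integral, $B$ must be constant. This is a contradiction.

\step{IV}
Finally, take an admissible pair with $v$ small. By \eqref{slope}, the interval $I(z)$ is non-degenerate for all but at most one $z$. Any union of non-degenerate intervals is the union of countably many of them. As $T_1(z)\in I(z)$, it follows from \eqref{Iz} that $T_1(\Sigma)\setminus P$ is null. Letting $T_1$ tend to the identity, and using that $\Sigma$ is an interval, we see that $\Sigma\setminus P$ is null. This completes the proof of Theorem \ref{T1}. \qed

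\section{Proof of Theorem \ref{T3}}\label{S7}
We first show that a Gaussian solution of \eqref{P} comes from an additive function.

\begin{lemma}\label{realize}
Let $V>0$ be such that $V(u)/u$ is non-decreasing and $V(u)/u^3$ is non-increasing on $(0,\infty)$. Let $(\nu_v)$ be a measurable family of symmetric probability measures with $\int y^2\nu_v(dy)\ll V(v)$. Suppose that their characteristic functions satisfy
\begin{equation}\label{PG}
u\,e^{-t^2V(u)/2}=\int_0^u\chi(v,t)\,e^{-t^2V(u-v)/2}\,dv\qquad(u>0,\ t\in\R).
\end{equation}
Then $\psi(J_x)/\sqrt{V(\log x)}$ converges in law to $N$ for some strongly additive $\psi$.
\end{lemma}
\begin{proof}
By Mertens' estimate there are consecutive intervals $I_p=(r_pe^{-1/p},r_p]$ with $r_p\sim\log p$. Choose the values $\psi(p)$ independently at random, with laws $p\int_{I_p}\nu_v\,dv/v$. We check that the conditions of Theorem \ref{T2} hold almost surely, with $\alpha=\ell=0$ and $\beta(x)^2=V(\log x)$. Condition \textbf{(H2)} is clear.

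The variables $\xi_p=|\psi(p)|/\beta(p)$ have bounded second moments, so $\sum(\xi_p-\E\xi_p)/p$ converges almost surely. Also $\sum_{p\le x}\beta(p)/p\ll\beta(x)$. By partial summation, almost surely
\begin{equation}\label{L1}
\sum_{p\le x}\frac{|\psi(p)|}p\ll\beta(x),
\end{equation}
which implies \textbf{(H1)}.

Solving \eqref{PG} as in \eqref{ODE}, with the constant fixed by letting $\lambda\to\infty$, we find that the main term on the right of \textbf{(H3)} is $\exp\Lambda_x$, where
\[
\Lambda_x(w,t)=\int_0^\infty\big(\chi(v,t/\beta(x))-1\big)e^{-wv/\log x}\,\frac{dv}v.
\]
Let $Z_x(w,t)=\sum_p(e^{it\psi(p)/\beta(x)}-1)p^{-1-w/\log x}$. Both $Z_x$ and $\Lambda_x$ have non-positive real part, so it suffices to show that $Z_x-\Lambda_x\to0$. We have
\[
\E Z_x=\sum_pp^{-w/\log x}\int_{I_p}\big(\chi(v,t/\beta(x))-1\big)\frac{dv}v .
\]
Since $|\chi(v,t/\beta(x))-1|\ll\min(1,v/\log x)$, the substitution $v=r\log x$ and dominated convergence give $\E Z_x-\Lambda_x\to0$.

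The variance of $Z_x$ is $O(\beta(x)^{-2})=O(1/\log x)$. By the Borel--Cantelli lemma, almost surely $Z_x-\E Z_x\to0$ along $x_j=\exp(j^2)$, for all rational $t$ and $w>0$. By \eqref{L1} and its analogue in expectation, the partial derivatives of $Z_x$ and $\E Z_x$ in $(w,t)$ are locally bounded, uniformly for large $x$. Replacing $x\in[x_j,x_{j+1}]$ by $x_j$ amounts to multiplying $w$ and $t$ by $1+o(1)$. So the convergence holds for all $w$ and $t$, as $x\to\infty$ through the reals.
\end{proof}

It remains to construct the measures $\nu_v$.

\step{I}
For $\ep\le1/2$, let $\mathcal V_\ep$ be the class of positive $C^1$ functions on $(0,\infty)$ with $|uV'(u)/V(u)-2|\le\ep$. For $V\in\mathcal V_\ep$ and $\tau\in\C$, put $S(u)=e^{\tau^2V(u)/2}$. This function is $C^1$ on $[0,\infty)$, with $S(0)=1$. Let $M=M_V(\cdot,\tau)$ be the continuous solution of the Volterra equation
\begin{equation}\label{volt}
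M+M*S'=(uS)',\qquad\text{or equivalently}\qquad M*S=uS,
\end{equation}
where $*$ is convolution on $[0,u]$. By the Neumann series, $M$ is entire and even in $\tau$, real for imaginary $\tau$, and equal to $1$ at $\tau=0$. The function $\chi(v,t)=M_V(v,it)$ satisfies \eqref{PG}. We must show that it is a characteristic function.

We have the scaling relation
\begin{equation}\label{scale}
M_V(v,\tau)=M_{\tilde V}\big(1,\tau\sqrt{V(v)}\big),\qquad\tilde V(r):=V(vr)/V(v),\quad\tilde V\in\mathcal V_\ep .
\end{equation}
So we may assume that $v=1$ and $V(1)=1$. Write $M(\tau)=M_V(1,\tau)$. By Lemma \ref{est}, for small $\ep$ we can define the real, even, continuous function
\[
f_V(y):=\frac1{2\pi}\int_\R M(it)e^{-ity}\,dt.
\]
We will show that $f_V>0$ when $\ep$ is small enough.

\step{II}
We begin with the tails. Let $y\ge1$. By Lemma \ref{est}(c) we may move the contour:
\[
f_V(y)=\frac1{2\pi}\int_\R M(y+it)e^{-(y+it)y}\,dt.
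\]
For $|t|\le y/2$, Lemma \ref{est}(b) shows that the integrand equals
\[
e^{-y^2/2-t^2/2}\Big(\tfrac12V'(1)y^2+O\big(y(1+|t|)\big)\Big).
\]
For $y/2<|t|\le Ky$, it is $O(y^2\exp(-5y^2/8+O(y^{4/3})))$, by part (a). The range $|t|>Ky$ contributes $O(e^{-y^2})$, by part (c). Hence
\begin{equation}\label{tail}
f_V(y)=\frac{e^{-y^2/2}}{\sqrt{2\pi}}\Big(\tfrac12V'(1)y^2+O(y)\Big),
\end{equation}
with an absolute implied constant. As $V'(1)\ge3/2$, there is an absolute $y_0$ such that $f_V(y)>0$ for $|y|\ge y_0$.

\step{III}
Let $V_0(u)=u^2$. As $\ep\to0$, $V$ and $V'$ tend to $V_0$ and $V_0'$ uniformly on $[0,1]$, and uniformly over the class. So $M(it)\to M_{V_0}(1,it)$ for each $t$. By parts (a) and (c) of Lemma \ref{est} and dominated convergence, $f_V\to f_{V_0}$ uniformly.

We have $M_{V_0}(1,it)=m_0(|t|)$, where $m_0*e^{-r^2/2}=re^{-r^2/2}$. Let $L_0$ be the Laplace transform of $e^{-r^2/2}$. Then $-L_0'=1-\lambda L_0$, so $m_0$ has Laplace transform $-L_0'/L_0=1/L_0-\lambda$. Therefore
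\[
f_{V_0}(y)=\frac1\pi\re\frac1{L_0(iy)}=\frac{e^{-y^2/2}}{\sqrt{2\pi}\,|L_0(iy)|^2}>0.
\]
This is the density found by Askey and Wimp \cite{AW} and by Kerov \cite{Ke}, who related it to the Gaussian law through the Markov--Krein correspondence.

So for small $\ep_0$ we have $f_V>0$ on $[-y_0,y_0]$ as well. Since $M(0)=1$, the function $f_V$ is a symmetric probability density with characteristic function $M(it)$. Its second moment is bounded uniformly in $V$, by \eqref{tail} and the uniform bound on $f_V$. By \eqref{scale}, the hypotheses of Lemma \ref{realize} hold. This proves Theorem \ref{T3}. \qed

\section{Proof of Theorem \ref{T4}}\label{S8}
Let $Y=N$. Fix a profile, write $V=B^2$, and let $X_v$ have law $\nu_v$. For real $\tau$ and $0<v<u$, put
\[
\pi_u(v,\tau):=\E e^{\tau X_v}\exp\Big(\tau\big(A(u-v)-A(u)\big)+\frac{\tau^2}2\big(V(u-v)-V(u)\big)\Big).
\]
Taking exponential moments in \eqref{P} gives
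\begin{equation}\label{pi}
\int_0^u\pi_u(v,\tau)\,dv=u.
\end{equation}
By Proposition \ref{sobolev}, $A$ is locally H\"older continuous with exponent $1/2$.

\step{I}
We show that $X_v$ is small when $v$ is small. Let $c=|V(2)-V(1)|+1$. The function $V(u)-cu$ attains its minimum over $[1,2]$ at some $u_1>1$. Then $V(u_1-v)-V(u_1)\ge-cv$ for small $v$. So for $v\le K/\tau^2$ and large $|\tau|$, the exponent in $\pi_{u_1}(v,\tau)$ is bounded below in terms of $K$. By \eqref{pi},
\begin{equation}\label{small}
\int_0^{K/\tau^2}\E e^{\tau X_v}\,dv\le C_K\qquad(|\tau|\text{ large}).
\end{equation}
Let $R$ be uniform on $(0,u)$, and given $R$ let $X_R$ have law $\nu_R$. For small $u$, \eqref{small} gives $\E\exp(|X_R|/\sqrt u)\ll1/u$. Hence
\begin{equation}\label{second}
\E X_R^2\ll u\log^2(1/u).
\end{equation}

\step{II}
We show that $A$ and $V$ have limits at $0$. By \eqref{P}, $X_R+A(u-R)$ is square integrable for every $u$. Restricting to $R\le u/2$ shows that $\E|X_v|$ is locally integrable on $[0,\infty)$, and then so is $A$. Taking first moments in \eqref{P}, we get $uA(u)=\int_0^u(\E X_v+A(v))\,dv$. Thus $A'(u)=\E X_u/u$ almost everywhere. By \eqref{second}, $A'$ is integrable near $0$, so $A(0+)$ exists.

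Taking variances in \eqref{P}, we get
\[
V(u)=\bar V(u)+\operatorname{Var}\big(X_R+A(u-R)\big),\qquad\bar V(u):=\frac1u\int_0^uV(w)\,dw.
\]
Thus $\bar V'=(V-\bar V)/u\ge0$, and $V-\bar V\to0$ as $u\to0$. So $s:=V(0+)$ exists, and $V\ge s$.

\step{III}
We prove that $V-s$ is superadditive:
\begin{equation}\label{super}
V(u+w)+s\ge V(u)+V(w)\qquad(u,w>0).
\end{equation}
Fix $w,U,\kappa>0$, and put $H(u)=V(u+w)-V(u)+2\kappa u$ on $[0,U]$. It suffices to show that $H$ is minimal at $0$, since we may then let $\kappa\to0$.

Suppose not. Let $u=u_\tau$ minimize $H(u)+2(A(u+w)-A(u))/\tau$ on $[0,U]$. There is $\delta>0$ such that $u_\tau\ge\delta$ for all large $\tau$. Minimality gives
\[
\pi_{u+w}(v,\tau)\ge e^{\kappa\tau^2v}\,\pi_u(v,\tau)\qquad(0<v<u).
\]
By \eqref{pi}, for every fixed $K$,
\begin{equation}\label{contra}
u+w\ge e^{\kappa K}\Big(u-\int_0^{K/\tau^2}\pi_u(v,\tau)\,dv\Big).
\end{equation}
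We claim that the last integral tends to $0$. By Jensen's inequality, $\E e^{\tau X_v}\le(\E e^{2\tau X_v})^{1/2}$. If $V(u-v)\ge V(u)$, it follows that $\pi_u(v,\tau)\le\pi_u(v,2\tau)^{1/2}$. If $V(u-v)<V(u)$ and $v\le K/\tau^2$, the H\"older bound on $A$ gives $\pi_u(v,\tau)\ll_K(\E e^{2\tau X_v})^{1/2}$. By the Cauchy--Schwarz inequality, \eqref{pi} and \eqref{small}, the integral is $O_K(1/\tau)$.

So \eqref{contra} gives $1+w/\delta\ge e^{\kappa K}$ for every $K$, which is absurd. This proves \eqref{super}.

\step{IV}
Suppose that $V$ is non-constant in some profile. Call $x$ \emph{expanding} if $\beta(x^6)^2\ge2\beta(x)^2$. In that profile $V-s$ is unbounded by \eqref{super}, so $V(6u)\ge6V(u)-5s>2V(u)$ for some $u$. Hence there are arbitrarily large expanding $x$.

If $x$ is large and expanding, then so is $x^6$. Otherwise some profile would have $V(6)\ge2$ and $V(36)\le2V(6)$. This is impossible, because $s\le V(1)=1$ and \eqref{super} give $V(36)\ge6V(6)-5\ge\frac72V(6)$.

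So there is $x_1$ such that $x_1^{6^j}$ is expanding for all $j\ge0$. In any profile we can therefore find $u\in[1,6]$ with $V(6^{-j}u)\le2^{-j}V(u)$ for all $j\ge0$. Thus $s=0$ in every profile, and \eqref{super} gives the inequality in (ii). In particular $\beta(x^2)^2\ge(2-o(1))\beta(x)^2$. Iterating, we get $\beta(x)\ge(\log x)^{1/2-o(1)}$.

\step{V}
If instead $V\equiv1$ in every profile, then \eqref{indep} holds with $Y=N$. By the normal convergence criterion for uniformly negligible independent summands \cite[Chapter 5]{GK}, this is equivalent to \eqref{LF}. Here the factors $1-1/p$ in the truncated variances can be dropped, since $\beta(x)\to\infty$.

Conversely, assume \eqref{LF} and take $\ell\equiv c$. By the first condition in \eqref{LF}, there is $\delta=\delta(x)\to0$ with $\sum_{x^\delta<p\le x}\min(1,g_x(p)^2)/p\to0$. After truncation and centering, these primes contribute $o(1)$ in probability, by the Tur\'an--Kubilius inequality. The Kubilius model applies to the other primes. So \eqref{indep} gives $Y_x\to N$ in law.

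Finally, under \eqref{LF} the truncated second moments at $x$ and $x^2$ differ by $o(\beta(x)^2+\beta(x^2)^2)$, again by the first condition. Hence $\beta(x^2)\sim\beta(x)$, and (ii) cannot hold. \qed

\appendix
\section{Technical estimates}
We keep the notation of Section \ref{S7}.

\begin{lemma}\label{est}
There are absolute constants $\ep_1,C,K>0$ such that the following hold, with absolute implied constants, for all $V\in\mathcal V_{\ep_1}$ with $V(1)=1$.
\begin{itemize}
\item[(a)] For all $\tau$, $|M(\tau)|\ll(1+|\tau|^2)\exp\big(\tfrac12(\re\tau^2)_++C|\tau|^{4/3}\big)$.
\item[(b)] If $|\tau|\ge1$ and $\re\tau^2\ge|\tau|^2/2$, then $M(\tau)=e^{\tau^2/2}\big(\tfrac12V'(1)\tau^2+O(|\tau|)\big)$.
\item[(c)] If $|\im\tau|\ge K\max(1,|\re\tau|)$, then $|M(\tau)|\ll|\im\tau|^{-2}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $0\le u\le1$ we have $u^{5/2}\le V(u)\le u^{3/2}$ and $V'(u)\le3u^{1/2}$. In particular,
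\begin{equation}\label{gap}
1-V(u)-V(1-u)\ge u(1-u).
\end{equation}

(a) Let $a=\frac12(\re\tau^2)_+$ and $\lambda=a+C|\tau|^{4/3}$. Since $|S'(u)|\le\frac32|\tau|^2u^{1/2}e^{au}$ on $[0,1]$, we have $\int_0^1|S'|e^{-\lambda u}du\le1/2$ if $C$ is large. By \eqref{volt},
\[
\sup_{v\le1}|M_V(v,\tau)|e^{-\lambda v}\le2\sup_{v\le1}|S(v)+vS'(v)|e^{-\lambda v}\ll1+|\tau|^2.
\]

(b) Let $Q$ be the supremum over $0<v\le1$ of the ratio
\[
\frac{|M_V(v,\tau)|}{(1+|\tau|^2V(v))\,|S(v)|}.
\]
It is finite. By \eqref{volt} and \eqref{gap},
\begin{equation}\label{boot}
\frac{|M(\tau)-S(1)-S'(1)|}{|S(1)|}\ll Q\int_0^1\big(1+|\tau|^2(1-u)^{3/2}\big)|\tau|^2u^{1/2}e^{-|\tau|^2u(1-u)/4}\,du\ll Q|\tau|.
\end{equation}
It remains to bound $Q$. Let $R\ge1$. If $|\tau|^2V(v)\le R^2$, then the ratio at $v$ is $O_R(1)$, by (a) and \eqref{scale}. Otherwise we apply \eqref{boot} after the rescaling \eqref{scale}, which does not increase $Q$. This shows that the ratio at $v$ is $O(1+Q/R)$. Taking $R$ to be a large constant gives $Q\ll1$.

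(c) Let $t=\im\tau$, and define $u_0$ by $t^2V(u_0)=1$. Then $1/u_0\ge|t|^{4/5}$. By rescaling, $M(\tau)=m(1/u_0)$, where $m*\tilde S=r\tilde S$ and
\[
\tilde S(r)=e^{-\omega\tilde V(r)/2},\qquad\tilde V(r)=\frac{V(u_0r)}{V(u_0)},\qquad\omega=-\frac{\tau^2}{t^2},\qquad|\omega-1|\le\frac3K.
\]
It suffices to prove that $|m(r)|\ll e^{-cr}$ for an absolute constant $c>0$.

Let $S_0(r)=e^{-r^2/2}$. As $\ep_1\to0$ and $K\to\infty$, dominated convergence gives, uniformly over the class,
\begin{equation}\label{pert}
\int_0^\infty\big(|\tilde S-S_0|+|\tilde S'-S_0'|\big)e^r\,dr\to0 .
\end{equation}
The function $1-\lambda L_0(\lambda)$ is the Laplace transform of the probability density $re^{-r^2/2}$. So it has modulus less than $1$ when $\re\lambda\ge0$ and $\lambda\ne0$. Also $L_0(0)>0$. Hence $L_0$ has no zeros in $\re\lambda\ge0$.

Moreover, $(\lambda+1)L_0(\lambda)\to1$ as $|\lambda|\to\infty$ in $\re\lambda\ge-1$. So this function is bounded away from $0$ on some half-plane $\re\lambda\ge-c$ with $0<c<1$. Let $L$ be the Laplace transform of $\tilde S$. By \eqref{pert}, the same is true of
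\[
(\lambda+1)L(\lambda)=1+\int_0^\infty(\tilde S'+\tilde S)e^{-\lambda r}\,dr,
\]
provided that $\ep_1$ is small and $K$ is large.

The Laplace transform of $m$ is $-L'/L$. This is the Laplace transform of $(r\tilde S)'+r\tilde S$, divided by $(\lambda+1)L(\lambda)$. By the Paley--Wiener theorem, $\|m(r)e^{cr}\|_2\ll1$. The equation $m=(r\tilde S)'-m*\tilde S'$ and the Cauchy--Schwarz inequality now give $|m(r)|\ll e^{-cr}$.
\end{proof}

\end{document}
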